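\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}

\begin{document}

\title{Cycles Of Every Length In Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be the least integer greater than $2$ which does not divide $\ell$. We show that, uniformly for all $4\le \ell\le n$, the minimum semidegree which forces an $\ell$-cycle in an oriented graph on $n$ vertices is asymptotically $\max\{n/k,\min\{\ell/2,n/4\},3\ell/8\}$. For large $\ell$ the corresponding minimum outdegree is asymptotically $\max\{n/k,\ell/2\}$. For large $\ell\not\equiv 3 \pmod 6$ we determine the semidegree threshold exactly as soon as $n\ge (1/2+o(1))k\ell$, a range which is best possible for $k\ge5$. The exact threshold exceeds the value given in the literature whenever $k\ge 16$ is not a prime. Our proofs for large $\ell$ avoid the Regularity lemma.
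\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Cycles of fixed length}

An \emph{oriented graph} is a digraph obtained by orienting the edges of a simple graph. Its \emph{minimum semidegree} $\delta^0(G)$ is the smaller of its minimum outdegree $\delta^+(G)$ and its minimum indegree. The Caccetta-H\"aggkvist conjecture~\cite{CH} predicts which minimum outdegree forces a directed cycle of length at most~$\ell$. Kelly, K\"uhn and Osthus~\cite{KKO} asked what happens if the length has to be exactly~$\ell$.

Let $\delta^0(\ell,n)$ be the least integer $d$ such that every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge d$ contains an $\ell$-cycle. Define $\delta^+(\ell,n)$ in the same way for the outdegree. Throughout the paper, $k=k(\ell)$ is the least integer greater than $2$ which does not divide~$\ell$. The balanced blow-up of a $k$-cycle has no $\ell$-cycle, which led to the following conjecture.

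\begin{conjecture}[Kelly, K\"uhn and Osthus~\cite{KKO}]\label{con:KKO}
If $\ell\ge4$ and $n$ is large compared to~$\ell$, then $\delta^0(\ell,n)=\floor{n/k}+1$.
\end{conjecture}

This was proved in~\cite{KKO} for $k=3$ and $n\ge 10^{10}\ell$. K\"uhn, Osthus and Piguet~\cite{KOP} proved it asymptotically when $\ell$ is large compared to~$k$. Grzesik and Volec~\cite{GV} proved it asymptotically for every $\ell\ge4$, and they showed that the additive term has to be increased. Their main theorem states that a minimum semidegree of $n/k+(k-1)/(2k)$ suffices for large~$n$, and that this is best possible unless $\ell\equiv3\pmod{12}$. The outdegree problem was solved for $k=3$ by Czygrinow, Molla, Nagle and Oursler~\cite{CMNO}, and for $\ell>20k^2$ by Grzesik, Jaworska and Kuc~\cite{GJK}. For $k\ge4$ all these results rely on the Regularity lemma or the Removal lemma, so they need $n$ to be enormous compared to~$\ell$. Already in~\cite{KKO} a proof without the Regularity lemma was asked for.

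Our first result determines the threshold in an asymptotically optimal range of~$n$. It also shows that the exact answer is not the one stated in~\cite{GV}. The number $k$ is always a prime power. For $k=p^s$ put
\[
g(k):=\max\bigl\{\floor{k/2}-1,\ k-p^{\floor{s/2}}-p^{\ceil{s/2}}\bigr\}.
\]

\begin{theorem}\label{thm:exact}
For every $\eps>0$ there is an $\ell_0$ such that the following holds whenever $\ell\ge\ell_0$, $\ell\not\equiv3\pmod 6$ and $n\ge(1/2+\eps)k\ell$.
\begin{enumerate}
\item[{\rm (i)}] $\delta^0(\ell,n)=\floor{(n+g(k))/k}+1$.
\item[{\rm (ii)}] $\delta^+(\ell,n)\le\floor{(n+k-2)/k}+1$, with equality if $k\ge7$.
\end{enumerate}
Moreover, {\rm (i)} holds for every $\ell$ with $k\ge16$, provided that $n$ is large compared to~$\ell$.
\end{theorem}

The formula in (ii) is that of~\cite{GJK}, so there only the range of $n$ is new. The statement in~\cite{GV} corresponds to $\floor{k/2}-1$ in place of $g(k)$. The two agree if $k$ is a prime or $k\le9$, and in all other cases $g(k)$ is larger. The first such case is $\ell=360360$, where $k=16$. Here Section~\ref{sec:examples} gives arbitrarily large oriented graphs with minimum semidegree $n/16+1/2$ and no $\ell$-cycle. Along the prime powers which are not primes we have $g(k)=(1-o(1))k$, so the additive term is about twice as large as was thought. The asymptotic results of~\cite{GV} are not affected.

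\subsection{Cycles of arbitrary length}

At the other end of the range, Keevash, K\"uhn and Osthus~\cite{KeKO} showed that a minimum semidegree of $(3n-4)/8$ forces a Hamilton cycle if $n$ is large. In~\cite{KKO} it is deduced that the same condition forces cycles of all lengths from $3$ to~$n$. Our second result covers the whole range between these two extremes.

\begin{theorem}\label{thm:range}
For every $\eps>0$ there is an $\ell_0$ such that for all $n\ge\ell\ge\ell_0$ we have
\begin{enumerate}
\item[{\rm (i)}] $\delta^+(\ell,n)=(1\pm\eps)\max\{n/k,\ \ell/2\}$,
\item[{\rm (ii)}] $\delta^0(\ell,n)=(1\pm\eps)\max\{n/k,\ \min\{\ell/2,n/4\},\ 3\ell/8\}$.
\end{enumerate}
Moreover, {\rm (ii)} holds for all $4\le\ell\le n$, provided that $n$ is large in terms of~$\eps$.
\end{theorem}

In particular, the constant $1/2$ in Theorem~\ref{thm:exact} cannot be reduced in~(ii), nor in (i) when $k\ge5$.

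The lower bounds come from three kinds of example. The blow-up of a $k$-cycle gives the term $n/k$.

Next, take an almost regular tournament on $\ell-1$ vertices and let all other vertices send edges to it. This gives the term $\ell/2$ in~(i). For (ii), take two almost regular tournaments $A$ and $B$ on $\min\{\ell-1,\floor{n/2}\}$ vertices each. Let every other vertex receive all edges from $A$ and send all edges to~$B$. This gives the term $\min\{\ell/2,n/4\}$.

The last term comes from H\"aggkvist's example~\cite{Hag} with one class enlarged. Let $t:=\floor{(\ell-3)/8}$. Take regular tournaments $M_0$ and $M_1$ on $2t+1$ vertices each, a set $R$ of $2t$ vertices, and a set $Y$ containing the remaining vertices, of which there are more than~$2t$. Add all edges along $Y\to M_0\to R\to M_1\to Y$. Split $R$ into $R',R''$ and $Y$ into $Y',Y''$, each of size at least~$t$, and add all edges along $R'\to Y'\to R''\to Y''\to R'$. The minimum semidegree is at least~$3t$. A cycle has to visit $R$ between any two visits to~$Y$, so its length is at most $8t+2<\ell$.

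\subsection{The set of cycle lengths}

Both theorems rest on a description of the cycle lengths in an oriented graph of large minimum outdegree. Call a digraph \emph{$q$-periodic} if its vertices can be partitioned into classes $W_j$ ($j\in\Z_q$) so that every edge goes from some $W_j$ to~$W_{j+1}$. Every digraph is $1$-periodic.

\begin{theorem}\label{thm:spectrum}
There is an absolute constant $C$ with the following property. Let $0<\eps\le1/2$, let $G$ be an oriented graph on $n$ vertices with $\delta^+(G)\ge d$, and put $K:=n/d$. If $d\ge(K/\eps)^C$, then there is a positive integer $q\le K/(1-\eps)$ such that
\begin{enumerate}
\item[{\rm (i)}] $G$ has an $\ell$-cycle for every multiple $\ell$ of $q$ with $(K/\eps)^C\le\ell\le(2-\eps)d$,
\item[{\rm (ii)}] $G$ has a $q$-periodic subgraph of minimum outdegree at least $(1-\eps)d$.
\end{enumerate}
\end{theorem}

The examples above show that the bound on $q$ and the constant $2$ are asymptotically best possible. The polynomial dependence on $K$ matters, since $k$ can be of order $\log n$. Theorem~\ref{thm:spectrum} is a directed counterpart of a result of Gould, Haxell and Scott~\cite{GHS} on cycle lengths in dense graphs. For paths, Ren, Xue and Yang~\cite{RXY} recently obtained the length $(2-o(1))d$ with no restriction on~$n$.

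Our results have some limitations. When $n\le k\ell/2$ or $\ell\equiv3\pmod6$, they are only asymptotic. They say nothing about $\ell=3$. In that case the semidegree threshold $n/3$ follows from the recent proof of Seymour's second neighbourhood conjecture~\cite{OpenAI,BCCT}, while the outdegree problem is the triangle case of the Caccetta-H\"aggkvist conjecture and remains open.

\section{Notation}\label{sec:notation}

Paths and cycles are directed, and the length of a path is its number of edges. We write $|G|$ for the number of vertices of $G$, and $N^+(x)$ and $N^-(x)$ for the out- and inneighbourhood of~$x$. The number of edges from $X$ to $Y$ is $e(X,Y)$. The subgraph induced by $X$ is $G[X]$, and $G-X$ is obtained by deleting~$X$. For $A,B\subseteq\Z_k$ we write $A+B$ and $A-B$ for the sets of sums and differences. The \emph{stabilizer} of $A$ is the subgroup $\{x:A+x=A\}$. We will use the following two facts.

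\begin{fact}\label{fact:k}
Let $\ell\ge4$. Then $k=p^s$ for some prime~$p$, and $k\le\log_2\ell+2$. If $\ell\not\equiv3\pmod6$, then the residue of $\ell$ lies in every non-trivial subgroup of~$\Z_k$.
\end{fact}

\begin{proof}
This is immediate if $k\le4$. If $k\ge5$ then $4$ divides~$\ell$, and so all of $1,\dots,k-1$ do. Hence $k$ is not a product of two smaller coprime integers, and $k/p$ divides~$\ell$. Also $\ell\ge\operatorname{lcm}(1,\dots,k-1)\ge2^{k-2}$ (see e.g.~\cite{Nair}).
\end{proof}

\begin{fact}\label{fact:period}
If $H$ is a $q$-periodic oriented graph, then $|H|\ge q\delta^+(H)$. If $q=2$, then $H$ has at most $|H|^2/4$ edges and so $|H|\ge4\delta^+(H)$. \qed
\end{fact}

\section{The extremal examples for Theorem~\ref{thm:exact}}\label{sec:examples}

The lower bounds in Theorem~\ref{thm:exact} follow from the next proposition. The first construction in its proof is essentially taken from~\cite{GV,GJK}. The one which exploits the subgroups of $\Z_k$ is new.

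\begin{proposition}\label{prop:examples}
Let $\ell\ge4$ with $\ell\not\equiv3\pmod6$, and let $d\ge k$ be an integer.
\begin{enumerate}
\item[{\rm (i)}] For every $n\ge kd-g(k)$ there is an oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge d$ and no $\ell$-cycle.
\item[{\rm (ii)}] If $k\ge7$, then for every $n\ge kd-(k-2)$ there is an oriented graph $G$ on $n$ vertices with $\delta^+(G)\ge d$ and no $\ell$-cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
Each example starts from classes $V_j$ ($j\in\Z_k$) with all edges from $V_j$ to~$V_{j+1}$. The classes have size $d$ unless we say otherwise. We only describe the smallest value of~$n$, as further vertices can be added to~$V_0$. If $k=3$, then $g(k)=0$ and nothing else is needed.

\medskip\noindent\emph{Adding edges.}
Let the \emph{excess} of an edge from $V_i$ to $V_j$ be $1-(j-i)\in\Z_k$. The length of a cycle is congruent to the sum of the excesses of its edges. Let $e\in\Z_k\sm\{0,1,2\}$. An \emph{in-move of type $e$} picks a vertex of $V_{-e}$ and adds all edges from $V_{-1}$ to it. An \emph{out-move of type $e$} picks a vertex of $V_e$ and adds all edges from it to~$V_1$. Different moves use different vertices. The graph stays oriented, the new edges have excess~$e$, and a cycle uses at most one edge from each move. After $r$ in-moves we may take $|V_0|=d-r$ and still have $\delta^+(G)\ge d$. If we also make $r$ out-moves, then $\delta^0(G)\ge d$.

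Suppose that $k\ge7$. Let $u:=(k-1)/2$ if $k$ is odd and $u:=3$ otherwise. Then $u$ is a unit of $\Z_k$ and $\pm u\notin\{0,1,2\}$. Write $\ell\equiv tu$ with $1\le t\le k-1$. Make at most $t-1$ moves of type $u$ and at most $k-1-t$ moves of type~$-u$. Then every cycle length is congruent to $cu$ for some $c$ with $t-k<c<t$, so there is no $\ell$-cycle. Thus $k-2$ moves are available. This proves~(ii), and it proves (i) whenever $k\ge7$ and $g(k)=\floor{k/2}-1$.

If $k=5$ then $g(k)=1$. Here we make one in-move and one out-move, both of type $4$ if $\ell\equiv1\pmod5$ and both of type $3$ if $\ell\equiv4\pmod5$.

\medskip\noindent\emph{Adding vertices.}
Let $I,O\subseteq\Z_k$ with $2\notin I-O$. A \emph{vertex of type $(I,O)$} is a new vertex which receives all edges from $V_{i-1}$ for each $i\in I$, and sends all edges to $V_{o+1}$ for each $o\in O$. Adding such vertices keeps the graph oriented. The length of a cycle is congruent to a sum which has one term from $I-O$ for each new vertex on the cycle. Suppose that $j$ lies in the set $I$ of some new vertex and in the set $O$ of some new vertex. Then we may take $|V_j|=d-1$, and the vertices of $V_{j-1}\cup V_{j+1}$ still have in- and outdegree at least~$d$.

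If $k\in\{4,5\}$ and $\ell\not\equiv\pm1\pmod k$, add one vertex of type $(\{0,1\},\{0,1\})$ and take $|V_0|=|V_1|=d-1$. All cycle lengths are congruent to $0$ or~$\pm1$, as required.

The remaining case is that $k=p^s\ge16$ and $s\ge2$. Put $h:=p^{\floor{s/2}}\ge3$ and $Q:=k/h\ge4$. Note that $Q$ divides~$\ell$. Let $[t]$ be the set of all $j\in\Z_k$ with $j\equiv t\pmod Q$. Add the following $Q$ vertices.
\[
\begin{array}{l|c|c|c}
 & I & O & I-O\\ \hline
y_t\ \ (1\le t\le Q-2) & [-t] & [1-t] & [-1]\\
z & \{\ell+1\} & [2]\cup\{\ell+1\} & [-1]\cup\{0\}\\
w & [0]\sm\{\ell\} & \{0\} & [0]\sm\{\ell\}
\end{array}
\]
As $Q\ge4$, none of the sets $I-O$ contains~$2$. Let $J$ be the complement of the $h$-element set $([1]\sm\{\ell+1\})\cup\{\ell\}$. Every $j\in J$ lies in one of the sets $I$ and in one of the sets~$O$, so we take $|V_j|=d-1$ for all $j\in J$. The graph then has $kd-(k-h)+Q=kd-g(k)$ vertices.

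The inneighbourhood of $z$ is $V_\ell$ and the outneighbourhood of $w$ is~$V_1$, and both have size~$d$. Every other in- or outneighbourhood of a new vertex contains at least two classes. So $\delta^0(G)\ge d$.

Finally, consider any cycle. At most $Q-1$ terms of its sum lie in~$[-1]$, and all others lie in~$[0]$. If the length of the cycle is divisible by~$Q$, there is therefore no term in~$[-1]$. The length is then congruent to an element of $[0]\sm\{\ell\}$, so it is not~$\ell$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:range} and~\ref{thm:spectrum}}\label{sec:long}

Call a digraph $H$ \emph{$\gamma$-connected} if $e(X,Y)\ge\gamma|X||Y|$ for every partition of $V(H)$ into two sets $X$ and~$Y$. We first pass to such a subgraph. In it we find a reservoir for making connections, as in the work of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We then find a small number of paths which cover many vertices, and join them up. To fix the length we use small gadgets, similar to the adjusters of Liu and Montgomery~\cite{LM}.

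\begin{lemma}\label{lemma:expander}
Let $0<\theta\le1$ and $\gamma:=\theta^4/512$. Every digraph $G$ on $n$ vertices has a non-empty $\gamma$-connected induced subgraph $H$ with $\delta^+(H)\ge\delta^+(G)-2\theta n$.
\end{lemma}

\begin{proof}
Choose a non-empty set $U$ which maximizes $\delta^+(G[U])-\theta|U|$. Put $u:=|U|$ and $\delta:=\delta^+(G[U])$, so that $\delta\ge\delta^+(G)-\theta n$. We claim that every partition $X,Y$ of $U$ satisfies
\begin{equation}\label{eq:cut}
e(X,Y)\ge\theta^2|Y|\min\{|X|,|Y|\}/4.
\end{equation}
Indeed, let $X'$ consist of those vertices of $X$ which have at least $\theta|Y|/2$ outneighbours in~$Y$. If $X'\ne X$, then the choice of $U$ gives
\[
\delta-\theta|Y|/2-|X'|\le\delta^+(G[X\sm X'])\le\delta-\theta|Y|.
\]
So in any case $|X'|\ge\min\{|X|,\theta|Y|/2\}$, which implies~\eqref{eq:cut}.

Let $Y_0\subseteq U$ be a largest set, possibly empty, with $|Y_0|\le u/2$ and $e(U\sm Y_0,Y_0)\le\gamma u|Y_0|$. By~\eqref{eq:cut} we have $|Y_0|\le\theta^2u/128$. So $H:=G[U\sm Y_0]$ has the required minimum outdegree. Let $X,Y$ be a partition of $V(H)$ into non-empty sets. If $|Y|\le u/4$, then the maximality of $Y_0$ gives $e(X,Y\cup Y_0)>\gamma u(|Y|+|Y_0|)$, and hence $e(X,Y)\ge\gamma u|Y|$. If $|Y|>u/4$, then~\eqref{eq:cut} gives $e(X,Y\cup Y_0)\ge\theta^2u|X|/64$, and hence $e(X,Y)\ge\theta^2u|X|/128$. In both cases $e(X,Y)\ge\gamma|X||Y|$.
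\end{proof}

\begin{lemma}\label{lemma:connect}
Let $0<\gamma\le1/100$ and $D:=\ceil{10/\gamma^2}$. Let $H$ be a $\gamma$-connected digraph on $N\ge\gamma^{-100}$ vertices. Then there is a set $R$ of at most $\gamma N/50$ vertices with the following property. For all vertices $x\ne y$ and every set $F$ with $|F|\le\gamma^3N/1000$, there is an $x$-$y$ path of length at most $D$ whose interior lies in $R\sm F$.
\end{lemma}

\begin{proof}
Note that $\delta^0(H)\ge\gamma N/2$. Given~$y$, put $Y_0:=N^-(y)$. Obtain $Y_{i+1}$ from $Y_i$ by adding all vertices which have at least $\gamma^2N/4$ outneighbours in~$Y_i$. Let $X:=V(H)\sm Y_i$. Since $e(X,Y_i)\ge\gamma|X||Y_i|$, at least $\gamma|X|/2$ vertices of $X$ have at least $\gamma|Y_i|/2\ge\gamma^2N/4$ outneighbours in~$Y_i$. So if $|X|>\gamma N/4$, then at least $\gamma^2N/8$ vertices are added. If $|X|\le\gamma N/4$, then all remaining vertices are added. Hence $Y_{D-1}=V(H)$.

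Put each vertex into $R$ independently with probability $\gamma/100$. By the inequalities of Markov and Chernoff, there is an outcome in which $|R|\le\gamma N/50$ and, for all $y$ and all $x\in Y_{i+1}\sm Y_i$, the vertex $x$ has at least $\gamma^3N/800$ outneighbours in $Y_i\cap R$. Starting from~$x$, we can now step to ever earlier sets~$Y_i$, using vertices of $R\sm(F\cup\{y\})$, until we reach~$Y_0$.
\end{proof}

For an oriented graph $G$ put
\[
\mu(G):=\max\bigl\{2\delta^+(G),\ \min\{8\delta^0(G)/3,|G|\}\bigr\}.
\]
The constants $2$ and $8/3$ have their source in the next lemma.

\begin{lemma}\label{lemma:potential}
Let $G$ be an oriented graph and let $a,b:V(G)\to\Z$. Suppose that $w(v):=1+b(v)-a(v)\ge0$ for every vertex~$v$, and that $a(v)\le b(u)$ for every edge~$uv$. Then $W:=\sum_vw(v)\ge\mu(G)$.
\end{lemma}

\begin{proof}
Let $b_0$ be the minimum of $b$ and let $a_1$ be the maximum of~$a$. Put
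\begin{align*}
M_0&:=\{v:a(v)\le b_0=b(v)\}, & R_0&:=\{v:a(v)\le b_0<b(v)\},\\
M_1&:=\{v:a(v)=a_1\le b(v)\}, & R_1&:=\{v:a(v)<a_1\le b(v)\}.
\end{align*}
Then $w\ge1$ on $M_0\cup M_1$ and $w\ge2$ on $R_0\cup R_1$. A vertex $v$ with $b(v)=b_0$ has all its outneighbours in $M_0\cup R_0$. As $G$ is oriented, some such vertex has at most $|M_0|/2$ outneighbours in~$M_0$. Together with the symmetric argument this gives
\begin{equation}\label{eq:levels}
|M_0|/2+|R_0|\ge\delta^+(G)\qquad\text{and}\qquad|M_1|/2+|R_1|\ge\delta^0(G).
\end{equation}
In particular $W\ge2\delta^+(G)$.

Now suppose that $W<|G|$, and write $\delta:=\delta^0(G)$. Some vertex $v$ has $w(v)=0$, and so $a_1\ge b_0+1$. It follows that the four sets are pairwise disjoint, except that $R_0$ may meet~$R_1$. If $a_1\ge b_0+2$, then $w\ge3$ on $R_0\cap R_1$. Thus $W$ is at least $3/2$ times the sum of the left-hand sides in~\eqref{eq:levels}, and $W\ge3\delta$.

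So let $a_1=b_0+1$. Then $R_0=R_1$, $b(v)=b_0$ and $a(v)=a_1$. Put $r:=|R_0|$ and $m:=|M_0|+|M_1|$. All neighbours of $v$ lie in $M_0\cup M_1\cup R_0$, so $m+r\ge2\delta$. By~\eqref{eq:levels} we also have $m/4+r\ge\delta$. Hence
\[
W\ge m+2r=\tfrac23(m+r)+\tfrac43(m/4+r)\ge8\delta/3.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:paths}
Let $0<\beta\le1/10$ and let $G$ be an oriented graph on $N\ge\beta^{-12}$ vertices. Then $G$ contains at most $3\beta N$ disjoint paths which together cover at least $\mu(G)-14\beta N$ vertices.
\end{lemma}

\begin{proof}
Put $\Lambda:=\ceil{2\beta^{-9}}$. Consider the spanning subgraphs of $G$ in which every vertex $v$ has equal in- and outdegree $d(v)\le\Lambda$. Let $F$ be one with the maximum number of edges, and denote this number by~$\Lambda S$. Note that $S\le N$.

We first show that $S\ge\mu(G)-6\beta N$. Finding $F$ is a circulation problem with integer data, in which edges have capacity $1$ and vertices have capacity~$\Lambda$. By linear programming duality and total unimodularity, there are $a,b:V(G)\to\Z$ with
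\[
\Lambda S=\Lambda\sum_v\max\{0,1+b(v)-a(v)\}+\sum_{uv\in E(G)}\max\{0,a(v)-b(u)\}.
\]
Call an edge $uv$ \emph{bad} if $a(v)>b(u)$. There are at most $\Lambda N$ bad edges. By increasing $b$ where necessary, we may assume that $1+b(v)-a(v)\ge0$ for all~$v$. This does not change the first sum and creates no new bad edges. At most $2\Lambda/\beta\le\beta N$ vertices lie in more than $\beta N$ bad edges. Delete these vertices and all bad edges to obtain~$G'$. The in- and outdegrees drop by at most $2\beta N$, so Lemma~\ref{lemma:potential} gives $S\ge\mu(G')\ge\mu(G)-6\beta N$.

Now let $m:=\ceil{1/\beta}$ and $V':=\{v:d(v)\ge\beta^2\Lambda\}$. Independently for each $v\in V'$, place $v$ into at most one of the sets $L_i$ ($i\in\Z_m$), choosing each of them with probability $d(v)/(m\Lambda)$. The number $X$ of placed vertices has expectation at most~$S$. Give an edge $uv$ of $F$ the weight $m\Lambda/(d(u)d(v))$ if $u\in L_i$ and $v\in L_{i+1}$ for some~$i$, and weight $0$ otherwise. Every edge of $F[V']$ has expected weight~$1/\Lambda$. So the expected total weight is at least $S-2\beta^2N$.

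Condition on $u\in L_i$. The weight leaving $u$ is then a sum of independent variables, each at most $m/(\beta^4\Lambda)\le\beta^4$, and its mean is at most~$1$. So its variance is at most~$\beta^4$, and the expected amount by which it exceeds $1$ is at most~$\beta^2$. The same holds for the weight entering~$u$. Reduce the weights to remove all these surpluses. This gives a fractional matching between the tails and the heads, of expected weight at least $S-4\beta^2N$. Bipartite matchings are integral, so there is a set $M$ of edges of positive weight, with all in- and outdegrees at most~$1$, whose expected size is at least $S-4\beta^2N$.

Therefore some outcome satisfies
\[
|M|-(X-|M|)/\beta\ge S-8\beta N.
\]
Since $|M|\le X\le N$, this implies that $X\ge S-8\beta N$ and $X-|M|\le2\beta N$. The edges of $M$ split the placed vertices into $X-|M|$ paths, some possibly trivial, and a number of cycles. Each cycle has length at least~$m$, so there are at most $\beta N$ of them. Deleting one edge from each cycle gives the required paths.
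\end{proof}

\begin{lemma}\label{lemma:main}
Let $0<\gamma\le1/100$ and let $H$ be a $\gamma$-connected oriented graph on $N\ge\gamma^{-100}$ vertices. Then there are a set $Z$ with $|Z|\le\gamma N$ and a positive integer $q$ such that $H-Z$ is $q$-periodic, and $H$ has an $\ell$-cycle for every multiple $\ell$ of $q$ with $\gamma^{-9}\le\ell\le\mu(H)-\gamma N$.
\end{lemma}

\begin{proof}
Let $D\le11/\gamma^2$ and $R$ be as in Lemma~\ref{lemma:connect}. A \emph{switcher} is a pair of paths with the same first vertex and the same last vertex, whose lengths are distinct and at most~$2D$. Its \emph{gap} is the difference of the two lengths. A switcher has at most $4D$ vertices. For a set $Z$ with $|Z|\le150D^5$, let $q(Z)$ be the greatest common divisor of the gaps of all switchers in $H-Z$. We put $q(Z):=0$ if there are none.

\begin{claim1}
We have $1\le q(Z)\le2D$, and $H-Z$ is $q(Z)$-periodic.
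\end{claim1}

\noindent
For distinct $x,y\notin Z$, all $x$-$y$ paths of length at most $2D$ in $H-Z$ have the same length $f(x,y)$ modulo~$q(Z)$. Let $x,y,z\notin Z$ be distinct. Two applications of Lemma~\ref{lemma:connect} give such an $x$-$z$ path through~$y$, and so $f(x,z)=f(x,y)+f(y,z)$. Adding the same identity with $x$ and $y$ interchanged gives $f(x,y)+f(y,x)=0$. Fix $r\notin Z$, and put $c(r):=0$ and $c(x):=f(r,x)$ for $x\ne r$. Then $c(y)=c(x)+1$ for every edge $xy$ of $H-Z$. As $H-Z$ contains a cycle, this rules out $q(Z)=0$. Claim~1 follows.

\medskip
Enlarging $Z$ cannot decrease~$q(Z)$. Start with $Z=\emptyset$, and add at most $50D^4$ vertices at a time for as long as this increases~$q(Z)$. We arrive at a set $Z$ with $|Z|\le100D^5$ such that $q:=q(Z)$ does not change when any $50D^4$ further vertices are added.

\begin{claim2}
There are a set $A$ of at most $35D^3$ vertices of $H-Z$, distinct vertices $x_0,y_0\in A$ and an integer $L\le21D^3$ with the following property. The graph $H[A]$ contains $x_0$-$y_0$ paths of length $L$, and of length $L+j$ for every multiple $j$ of $q$ with $4D^2\le j\le5D^2$.
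\end{claim2}

\noindent
Greedily choose $10D^3$ disjoint switchers in $H-Z$, and keep $5D^2$ of them which have the same gap~$t$. Note that $q$ divides~$t$. We now choose further disjoint switchers one by one. Let $\Sigma\subseteq\Z_t$ be the set of subset sums of the gaps of these further switchers. Suppose that $\Sigma\ne q\Z_t$. Then the stabilizer of $\Sigma$ is a proper subgroup of~$q\Z_t$. By the choice of~$Z$, there is a switcher which avoids $Z$ and all earlier switchers and whose gap lies outside this subgroup. Adding it enlarges~$\Sigma$. So after at most $2D$ steps we have $\Sigma=q\Z_t$.

The gaps of the further switchers add up to at most~$4D^2$. Hence every multiple of $q$ between $4D^2$ and $5D^2$ is a subset sum of the gaps of all our switchers. There are at most $7D^2$ of these switchers. Use Lemma~\ref{lemma:connect} to join them into a chain by disjoint paths in $H-Z$. Let $L$ be the length of the path along this chain which takes the shorter route through every switcher. This proves Claim~2.

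\medskip
Note that $|Z\cup A|\le\gamma^{-14}$ and $|R\cup Z\cup A|\le\gamma N/25$. Apply Lemma~\ref{lemma:paths} to $H-(R\cup Z\cup A)$ with $\beta:=\gamma^8$. We obtain at most $3\gamma^8N$ disjoint paths which cover at least $\mu(H)-\gamma N\ge\ell$ vertices. By Lemma~\ref{lemma:connect} we can join them into a single path which starts at $y_0$ and otherwise avoids $Z\cup A$. Indeed, this takes at most $3\gamma^8ND\le\gamma^3N/2000$ vertices of~$R$.

As $\ell\ge\gamma^{-9}\ge26D^3$, this path has an initial segment $P$ of length exactly $\ell-L-5D^2$. Join the last vertex of $P$ to $x_0$ by a path of length $t'\le D$ whose interior lies in $R$ and avoids $Z$, $A$ and~$P$. Together with the path of length $L$ in~$A$, this gives a cycle of length $\ell-5D^2+t'$ in $H-Z$. This length is divisible by~$q$, and hence so is $j:=5D^2-t'$. Using the path of length $L+j$ in $A$ instead, we obtain an $\ell$-cycle.
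\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Put $\theta:=\eps/(8K)$ and $\gamma:=\theta^4/512$. Since $K/\eps\ge4$, we have $1/\gamma\le(K/\eps)^{15}$. Lemma~\ref{lemma:expander} gives a $\gamma$-connected subgraph $H$ with $\delta^+(H)\ge(1-\eps/4)d$. With $C:=2000$ we have $|H|\ge\gamma^{-100}$, so we can apply Lemma~\ref{lemma:main} to~$H$. As $\gamma|H|\le\eps d/8$, we get $\mu(H)-\gamma|H|\ge(2-\eps)d$ and $\delta^+(H-Z)\ge(1-\eps)d$. This proves (i) and~(ii). The bound on $q$ follows from Fact~\ref{fact:period}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The lower bounds were given in Section~\ref{sec:intro}. For the upper bounds we may assume that $\eps\le1/2$. Let $d$ be $1+\eps$ times the relevant maximum.

Suppose first that $\delta^+(G)\ge d$, where $d$ is as in~(i). Then $n/d<k\le\log_2\ell+2$. So for large $\ell$ we can apply Theorem~\ref{thm:spectrum} with $\eps/4$ in place of~$\eps$, and $\ell$ lies in the range given there. Since $n/((1-\eps/4)d)<k$, we have $q<k$. If $q=2$, then Fact~\ref{fact:period} shows that $k>4$, so $\ell$ is even. Thus $q$ divides $\ell$ in every case, and $G$ has an $\ell$-cycle.

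Now suppose that $\delta^0(G)\ge d$, where $d$ is as in~(ii). If $\ell\le n/2$, we are done by~(i). If $d\ge3n/8$, we are done by the pancyclicity theorem of~\cite{KKO} quoted in Section~\ref{sec:intro}. So assume that $\ell>n/2$ and $d<3n/8$. Then $d\ge(1+\eps)n/4$ and $\mu(G)\ge8d/3\ge\ell+\eps n/2$.

Let $X,Y$ be a partition of~$V(G)$. If $|X|\le n/2$, then $e(X,Y)\ge|X|(d-|X|/2)\ge\eps|X|n/4$. If $|Y|\le n/2$, we argue in the same way with indegrees. So $G$ is $\gamma$-connected for $\gamma:=\eps/100$, and we can apply Lemma~\ref{lemma:main} to~$G$. We have $\delta^+(G-Z)\ge d-\gamma n>\max\{n/4,n/k\}$. By Fact~\ref{fact:period} it follows that $q\ne2$ and $q<k$. So $q$ divides~$\ell$, and $G$ has an $\ell$-cycle.

The `moreover' part concerns only finitely many further values of~$\ell$. For each of them $\delta^0(\ell,n)=(1+o(1))n/k$ as $n\to\infty$, by~\cite{GV}.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

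Throughout this section we assume that $\ell\ge4$ and $\ell\not\equiv3\pmod6$. As in~\cite{GV,GJK}, we study the residues which can be gained from shortcuts in an approximate blow-up of a $k$-cycle. The tool for this is Kneser's theorem.

\begin{theorem}[Kneser~\cite{Kneser}]\label{thm:kneser}
Let $A,B\subseteq\Z_k$ be non-empty and let $H$ be the stabilizer of $A+B$. Then $|A+B|\ge|A+H|+|B+H|-|H|$.
\end{theorem}

The following consequence is essentially contained in~\cite{GV}.

\begin{lemma}\label{lemma:budget}
Suppose that each of $A_1,\dots,A_m\subseteq\Z_k$ contains~$0$, and that $\ell\notin A_1+\dots+A_m$. Then $\sum_i(|A_i|-1)\le k-2$.
\end{lemma}

\begin{proof}
The sum contains $0$ but not~$\ell$. By Fact~\ref{fact:k} its stabilizer is trivial, and hence so is that of every partial sum. Theorem~\ref{thm:kneser} now gives $k-1\ge|A_1+\dots+A_m|\ge1+\sum_i(|A_i|-1)$.
\end{proof}

The next lemma shows that the vertices added in Section~\ref{sec:examples} were chosen optimally. The difficulty is that a difference set $I-O$ with a large stabilizer can be much smaller than $|I|+|O|$.

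\begin{lemma}\label{lemma:gain}
Let $Z$ be a finite set. For each $y\in Z$ let $I_y,O_y\subseteq\Z_k$ be non-empty, and put $B_y:=I_y-O_y$. Suppose that $\ell\notin\sum_{y\in Z}(B_y\cup\{0\})$. Let $r_j$ be the number of $y$ with $j\in I_y$, and let $r'_j$ be the number of $y$ with $j\in O_y$. Then
\[
\Gamma:=\sum_{j\in\Z_k}\min\{r_j,r'_j\}-|Z|\le g(k).
\]
\end{lemma}

\begin{proof}
Let $H_y$ be the stabilizer of $B_y$ and put $h_y:=|H_y|$. Replacing $I_y$ and $O_y$ by $I_y+H_y$ and $O_y+H_y$ does not change $B_y$ and does not decrease~$\Gamma$. So we may assume that both sets are unions of cosets of~$H_y$. Put $c_y:=|I_y|+|O_y|-2h_y\ge0$. Then $|I_y|,|O_y|\le h_y+c_y$, and Theorem~\ref{thm:kneser} gives $|B_y|\ge h_y+c_y$.

Let $m$ be the number of $y$ with $h_y>1$, and let $\sigma$ be the sum of $h_y$ over these~$y$. For each such $y$ we have $\ell\in H_y$ by Fact~\ref{fact:k}, and so $0\notin B_y$. Hence Lemma~\ref{lemma:budget} implies that
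\begin{equation}\label{eq:budget}
\sigma+\sum_yc_y\le k-2.
\end{equation}
Bounding each minimum by the average of $r_j$ and $r'_j$, we obtain
\begin{equation}\label{eq:first}
2\Gamma\le\sum_y(|I_y|+|O_y|-2)=\sum_yc_y+2\sigma-2m\le k-2+\sigma-2m.
\end{equation}
If $h_y\le2$ for all~$y$, this gives $\Gamma\le\floor{k/2}-1$. So suppose that $h:=\max_yh_y\ge3$, and fix $y_0$ with $h_{y_0}=h$.

Define an auxiliary digraph on~$Z$, with loops allowed, in which $yy'$ is an edge whenever $I_y\cap O_{y'}\ne\emptyset$. We claim that $y_0$ lies on no cycle or loop. Suppose that $y_0y_1\dots y_t$ is one. Choose $j_i\in I_{y_i}\cap O_{y_{i+1}}$, where the indices are taken modulo $t+1$. Then $j_i-j_{i-1}\in B_{y_i}$ for each~$i$, and so $0\in B_{y_0}+\dots+B_{y_t}$. As $\ell\in H_{y_0}$, this sum also contains~$\ell$, a contradiction.

Let $T$ be the set of vertices other than $y_0$ which can be reached from~$y_0$. Let $J$ be the union of the sets $I_y$ with $y\in T\cup\{y_0\}$. By the claim, $O_y$ can meet $J$ only if $y\in T$. We bound the minimum by $r'_j$ for $j\in J$, and by $r_j$ for $j\notin J$. This gives
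\[
\sum_j\min\{r_j,r'_j\}\le\sum_{y\in T}|O_y|+\sum_{y\notin T\cup\{y_0\}}|I_y|\le\sum_{y\ne y_0}(h_y+c_y).
\]
Since $\sum_yh_y=\sigma+|Z|-m$, it follows from~\eqref{eq:budget} that
\begin{equation}\label{eq:second}
\Gamma\le k-2-h-m.
\end{equation}
If $m\ge k/h-2$, then~\eqref{eq:second} gives $\Gamma\le k-h-k/h$. Otherwise $m\le k/h-3$. Since $\sigma\le mh$ and $h\ge3$, inequality~\eqref{eq:first} then gives
\[
2\Gamma\le k-2+(k/h-3)(h-2)\le2(k-h-k/h)+1.
\]
So again $\Gamma\le k-h-k/h$. Among the divisors $h$ of $k=p^s$, this expression is largest for $h=p^{\floor{s/2}}$. Thus $\Gamma\le g(k)$.
\end{proof}

\begin{lemma}\label{lemma:blowup}
Let $\eta:=10^{-5}k^{-2}$, let $d\ge100k^2$ be an integer, and suppose that $2k^2\le\ell\le2d$. Let $G$ be an oriented graph on $n\le kd$ vertices with $\delta^+(G)\ge d$ and no $\ell$-cycle. Suppose that $G$ has a $k$-periodic subgraph of minimum outdegree at least $(1-\eta)d$. Then $kd-n\le k-2$. If $\delta^0(G)\ge d$, then $kd-n\le g(k)$.
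\end{lemma}

\begin{proof}
Let $W_j$ ($j\in\Z_k$) be the classes of the periodic subgraph. Each has size at least $(1-\eta)d$, and hence at most $(1+(k-1)\eta)d$. So each vertex of $W_{j-1}$ sends edges to all but at most $k\eta d$ vertices of~$W_j$. Let $V_j$ consist of those vertices of $W_j$ which receive edges from all but at most $d/100$ vertices of~$W_{j-1}$. Counting the missing edges shows that $|W_j\sm V_j|\le200k\eta d$. Thus the following hold.
\begin{itemize}
\item Each $V_j$ has size at least $0.99d$, and at most $d/100$ vertices of $G$ lie in none of the~$V_j$.
\item Each vertex of $V_j$ sends edges to all but at most $d/100$ vertices of~$V_{j+1}$, and receives edges from all but at most $d/100$ vertices of~$V_{j-1}$.
\end{itemize}
A \emph{link} is a path $xyx'$ with $x\in V_{i-1}$ and $x'\in V_{o+1}$ for some $i,o\in\Z_k$, where $y$ is arbitrary. Its \emph{residue} is $i-o$.

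\begin{claim}
No family of disjoint links has residues which add up to $\ell$ in~$\Z_k$.
\end{claim}

\noindent
Suppose that there is such a family. It is non-empty, as $k$ does not divide~$\ell$. Any $k$ residues contain a non-empty subset with sum~$0$, so we may assume that there are at most $k-1$ links. We join them into a cycle by paths which run through consecutive classes~$V_j$. The length of each such path is prescribed modulo~$k$, and we first take it between $2$ and~$k+1$. The total length is then congruent to $\ell$ and at most $(k-1)(k+3)\le\ell$. Increase the length of one path by a multiple of $k$ to make the total equal to~$\ell$.

The links and paths use at most $\ell/k+4k\le2d/3+4k$ vertices of each class. So the paths can be chosen greedily, taking the last interior vertex of each path in the common neighbourhood of its predecessor and its successor. This gives an $\ell$-cycle, which proves the claim.

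\medskip
Take a maximal family of disjoint links with non-zero residues, and let $Z$ be its vertex set. By the claim and Lemma~\ref{lemma:budget}, the family has at most $k-2$ members. So $|Z|\le3k$, and every link which avoids $Z$ has residue~$0$. For each vertex $y$ of $G$ put
\[
I_y:=\{i:|N^-(y)\cap V_{i-1}|\ge10k\},\qquad O_y:=\{o:|N^+(y)\cap V_{o+1}|\ge10k\}.
\]
Then $O_y\ne\emptyset$, and if $\delta^0(G)\ge d$ then also $I_y\ne\emptyset$. Given any choice of residues in $I_y-O_y$ for some of the vertices $y\in Z$, we can greedily find disjoint links through these vertices with these residues. So the claim implies that
\begin{equation}\label{eq:avoid}
\ell\notin\sum_{y\in Z}\bigl((I_y-O_y)\cup\{0\}\bigr).
\end{equation}
Define $r_j$ and $r'_j$ for the vertices of $Z$ as in Lemma~\ref{lemma:gain}.

For each $y\notin Z$ fix some $o(y)\in O_y$, and let $U_j:=\{y\notin Z:o(y)=j\}$. If $y\notin Z$ has an inneighbour in $V_{j-1}\sm Z$, then there is a link which avoids $Z$ and has residue $j-o(y)$. Hence $y\in U_j$. Since $|V_{j-1}|>3k+30k^2$, we can choose $x\in V_{j-1}\sm Z$ which sends no edge to any $y\in Z$ with $j\notin I_y$. Counting the outneighbours of $x$ gives $d\le|U_j|+r_j$. We sum over~$j$, and use~\eqref{eq:avoid} and Lemma~\ref{lemma:budget} to get
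\[
kd-n\le\sum_{y\in Z}(|I_y|-1)\le k-2.
\]

Now suppose that $\delta^0(G)\ge d$. Then $I_y=\{o(y)\}$ for every $y\notin Z$. So if $y\notin Z$ has an outneighbour in $V_{j+1}\sm Z$, then $y\in U_j$. Counting the inneighbours of a suitable vertex of $V_{j+1}$ in the same way, we obtain $d\le|U_j|+r'_j$. Hence
\[
kd-n\le\sum_j\min\{r_j,r'_j\}-|Z|,
\]
and this is at most $g(k)$ by~\eqref{eq:avoid} and Lemma~\ref{lemma:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bounds follow from Proposition~\ref{prop:examples}. For the upper bounds we may assume that $\eps\le1/2$. Let $d$ be the value given in (i) or~(ii). Suppose that $G$ is an oriented graph on $n$ vertices with no $\ell$-cycle, whose minimum semidegree or minimum outdegree, respectively, is at least~$d$. Then $kd-n>g(k)$ in case~(i) and $kd-n>k-2$ in case~(ii). So we obtain a contradiction as soon as Lemma~\ref{lemma:blowup} applies.

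We have $d>n/k\ge(1/2+\eps)\ell$, and thus $\ell\le(2-\eps)d$. Let $\eps':=\min\{\eps,10^{-5}k^{-2}\}$. By Fact~\ref{fact:k} we have $(k/\eps')^C\le\ell/2\le d$ for large~$\ell$. So we can apply Theorem~\ref{thm:spectrum} with $\eps'$ in place of~$\eps$. It gives an integer $q\le k/(1-\eps')<k+1$, and a $q$-periodic subgraph of minimum outdegree at least $(1-\eps')d$. As $G$ has no $\ell$-cycle, $q$ does not divide~$\ell$. Hence either $q=k$, or $q=2$ and $\ell$ is odd. In the second case Fact~\ref{fact:period} gives $k\ge4$, so $\ell\equiv3\pmod6$, which we have excluded. Therefore $q=k$, and Lemma~\ref{lemma:blowup} applies.

For the `moreover' part, note that $k\ge16$ implies that $6$ divides $\ell$ and that $\ell\ge2^{k-2}>20k^2$. For fixed $\ell$ with these two properties, the following is proved in~\cite[Section~4.1]{GJK}. Every oriented graph on $n$ vertices with minimum outdegree greater than $n/k$ and no $\ell$-cycle has a $k$-periodic subgraph of minimum semidegree at least $n/k-o(n)$. Since $d\le n/k+2$, Lemma~\ref{lemma:blowup} again applies for large~$n$.
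\end{proof}

\end{document}
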